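\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\op}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title{The maximal interval of the balanced flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extension of the Calabi flow to balanced metrics introduced by Bedulli and Vezzoni. We prove existence and uniqueness for initial data which are only continuous, and we bound the existence time from below in terms of curvature and torsion. In every complex dimension $n\geq 3$ we construct a solution on a compact manifold which becomes singular in finite time, at exactly the rate given by this bound. Hence long-time existence fails in every dimension in which non-K\"ahler balanced metrics exist. Finally we exhibit explicit Chern-flat singular solutions for $n\geq5$.
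\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A Hermitian metric with fundamental form $\omega$ on a complex manifold of dimension $n\geq2$ is \emph{balanced}, in the sense of Michelsohn \cite{M}, when the form $\f=\omega^{n-1}/(n-1)!$ is closed. Each positive $(n-1,n-1)$-form arises from exactly one metric, so we may take $\f$ as the unknown. For $n=2$ balanced means K\"ahler, while for $n\geq 3$ the condition is much weaker.

In \cite{BV} Bedulli and Vezzoni introduced the \emph{balanced flow}
\begin{equation}\label{flow}
\begin{cases}
\frac{\p}{\p t}\f=\ddb *(\rho\wedge\omega)+(n-1)\Delta_{BC}\f\\
d\f=0\\
\f(0)=\f_0\,,
\end{cases}
\end{equation}
where $*$ is the Hodge operator of the evolving metric, $\rho=-\ddb\log\det g$ is its Chern Ricci form and
$$
\Delta_{BC}=\p\op\,\op^*\p^*+\op^*\p^*\p\op+\op^*\p\p^*\op+\p^*\op\,\op^*\p+\op^*\op+\p^*\p\,.
$$
They proved that on a compact manifold a smooth $\f_0$ generates a unique solution in its Bott-Chern class on a maximal interval $[0,T)$, and that K\"ahler data evolve by the Calabi flow. Later they showed that Ricci-flat K\"ahler metrics are stable \cite{BV2}. Their existence theorem does not say what controls $T$, or whether $T$ can be finite.

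\medskip
More is known for K\"ahler data. He and Zeng \cite{HZ} start the Calabi flow from continuous metrics and from small $L^\infty$ perturbations of smooth ones. Streets \cite{St} proves smoothing estimates under a curvature bound, and the flow continues as long as the Ricci curvature \cite{CH}, or just the scalar curvature \cite{CC}, is bounded. Chen conjectured that the Calabi flow always exists for all time. A recent preprint of OpenAI \cite{OAI} gives a computer-assisted counterexample on $\mathbb{CP}^{10}$, and hence in every dimension $n\geq 10$. To our knowledge, no singular solution of \eqref{flow} was available for $n<10$. (The solution on the Iwasawa manifold displayed in the arXiv version of \cite{BV} has the direction of time reversed and is in fact immortal; see remark \ref{iwasawa}.)

\medskip
For a smooth balanced structure $\f$ on a compact manifold $M$ we put
$$
\Lambda(\f)=\max_M\left(|{\rm Rm}|+|d\omega|^2\right),
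$$
where ${\rm Rm}$ is the Riemannian curvature tensor. Our first result strengthens the main theorem of \cite{BV}.

\begin{theorem}\label{main1}
Let $M$ be a compact complex manifold of dimension $n\geq2$ and let $\f_0$ be a continuous positive $(n-1,n-1)$-form which is closed as a current. Then \eqref{flow} has a unique maximal solution which is continuous on $M\times[0,T)$ and smooth for $t>0$. It lies in the Bott-Chern class of $\f_0$, and it solves the Calabi flow if $\omega_0$ is closed. If $T<\infty$, then
\begin{enumerate}
\item[1.] no sequence $\f(t_j)$ with $t_j\to T$ converges uniformly to a positive form;
\item[2.] for a constant $\kappa_n>0$ depending only on $n$ we have
\begin{equation}\label{rate}
\Lambda(\f(t))\geq \frac{\kappa_n}{\sqrt{T-t}}
\end{equation}
for $0<t<T$, and also for $t=0$ when $\f_0$ is smooth.
\end{enumerate}
\end{theorem}

No bound on the injectivity radius enters \eqref{rate}. The second result, which is the main one, shows that finite-time singularities occur and that the exponent in \eqref{rate} is optimal.

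\begin{theorem}\label{main2}
For every $n\geq3$ there is a compact complex $n$-manifold with a smooth balanced structure $\f_0$ such that $T<\infty$ and
$$
\Lambda(\f(t))=\frac{\Lambda(\f_0)}{\sqrt{1-t/T}}\,,\qquad 0\leq t<T\,.
$$
\end{theorem}

The only dimension left out is $n=2$. There long-time existence is Chen's conjecture for K\"ahler surfaces (see \cite{LWZ}), which we do not settle. Our manifolds carry no K\"ahler metric, so they say nothing about the Calabi flow for $3\leq n\leq 9$.

\medskip
Theorem \ref{main1} follows from a scale-invariant $C^0$ estimate in holomorphic charts, in the spirit of Koch and Lamm \cite{KL} and of \cite{HZ}. The manifolds of theorem \ref{main2} are products $X\times\mathbb{CP}^{n-3}$, where $X$ is the pull-back of the twistor fibration of a flat $4$-torus to a hyperelliptic curve. Such pull-backs go back to Calabi and Gray and are studied in \cite{Fei,LZ}. The idea of reducing a flow on them to the base curve is due to Fei, Huang and Picard \cite{FHP}, who found singularities of the Anomaly flow in this way when $c_1(X)=0$. Here the reduced system has order four, and we need curves of much larger genus. We find a self-similar solution by a fixed point argument, choosing many branch points evenly spread over the sphere and a very small projective factor.

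The last section contains explicit singular solutions in dimension $n\geq5$ whose Chern connection is flat. They show that the criteria of \cite{CH,CC}, read in terms of the Chern connection, do not extend to the balanced flow.

\section{Preliminary features of the flow}
\subsection{The divergence form}
On a closed form of pure type only the first summand of $\Delta_{BC}$ survives. Since $\p^*=-*\op\,*$ and $\op^*=-*\p\,*$, we get $\Delta_{BC}\f=\ddb*(\ddb\omega)$. Thus the evolution equation is
\begin{equation}\label{W}
\p_t\f=\ddb\, W(\f)\,,\qquad W(\f)=*\left(\rho\wedge\omega+(n-1)\,\ddb\omega\right).
\end{equation}
In holomorphic coordinates, with $D$ denoting partial derivatives in space,
\begin{equation}\label{Wlocal}
W(\f)=A_1(\f)D^2\f+A_2(\f)(D\f,D\f)\,,
\end{equation}
where $A_1,A_2$ are universal smooth functions on the cone of positive forms. The equation is invariant under $\omega(t)\mapsto r^{-2}\omega(r^4t)$. In coordinates it is also invariant under the substitution $(x,t)\mapsto(rx,r^4t)$ in the coefficients of $\f$. We denote by $\f_E$ the Euclidean structure of $\C^n$.

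\subsection{The symbol}
Let $p_\f(\xi)$ be the principal symbol of the linearization of $-\ddb W$ at $\f$, and let $V_\xi$ be the space of real $(n-1,n-1)$-forms $\psi$ with $\xi\wedge\psi=0$.

\begin{lemma}\label{symbol}
For every real covector $\xi\neq0$, the map $p_\f(\xi)$ preserves $V_\xi$ and is positive definite on it.
\end{lemma}
\begin{proof}
We may assume that at the given point $\xi^{1,0}=dz^1$ and $\omega=\sum e_j$, with $e_j=i\,dz^j\wedge d\bar z^j$. The symbol of $\ddb$ is then the wedge product with $-e_1$. After a unitary change of $z^2,\dots,z^n$, a given $\psi\in V_\xi$ has the form $\sum_{j\geq2}a_j*e_j$. Put $a_1=0$ and $m=\frac1{n-1}\sum a_j$. When $\f$ varies in the direction $\psi$, the variation of $\omega$ is $\sum(m-a_j)e_j$ and that of $\log\det g$ is $m$. At the level of symbols, the variation of $\rho\wedge\omega+(n-1)\ddb\omega$ is therefore
$$
\sum_{j\geq2}\big(m+(n-1)(a_j-m)\big)\,e_1\wedge e_j\,.
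$$
Since $e_1\wedge*(e_1\wedge e_j)=*e_j$, we obtain
$$
p_\f(\xi)\psi=\sum_{j\geq2}\big(m+(n-1)(a_j-m)\big)*e_j\,,
$$
and so $\langle p_\f(\xi)\psi,\psi\rangle=(n-1)m^2+(n-1)\sum_{j\geq2}(a_j-m)^2\geq|\psi|^2$.
\end{proof}

The eigenvalue on the trace part is $1$, rather than $n-1$ as stated in \cite{BV}. For this reason we include a short proof of their theorem.

\subsection{Smooth initial data}\label{smooth}
We extend the flow to forms which need not be closed; compare \cite{BV3} for the $G_2$ case. We use two standard facts about strongly parabolic systems (see \cite{Eid}): the interior Schauder estimates, and short-time existence and uniqueness for quasilinear systems with smooth data on a compact manifold.

Let $\f_0$ be smooth and balanced. Using its metric, put $\mathcal A=1+\nabla^*\nabla$ and $E=\pi d^*\mathcal A\,d$, where $\pi$ is the projection onto $(n-1,n-1)$-forms. The symbol of $E$ is positive semidefinite with kernel $V_\xi$. By lemma \ref{symbol} and compactness, the system
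\begin{equation}\label{extended}
\p_t\f=\ddb\,W(\f)-KE\f
\end{equation}
is strongly parabolic at $\f_0$ if the constant $K$ is large. Along its solution we have $\p_t\,d\f=-Kd\pi d^*\mathcal A\,d\f$, hence
$$
\tfrac{d}{dt}(d\f,\mathcal A\,d\f)_{L^2}=-2K\|E\f\|_{L^2}^2\leq0\,.
$$
So $\f$ stays closed and solves \eqref{flow}. Conversely every solution of \eqref{flow} solves \eqref{extended}, which gives uniqueness.

By \cite[section 5]{BV} every solution of the Calabi flow solves \eqref{flow}. The Calabi flow exists for a short time \cite{CH} and being K\"ahler is a closed condition. Hence a solution with smooth K\"ahler datum is a Calabi flow on its whole maximal interval.

\section{Estimates in holomorphic charts}
In this section the constants $C$ depend only on $n$, and the constants $C_j$ on $n$ and $j$.

\subsection{Solutions close to the Euclidean structure}
We call $u$ a \emph{local solution} if $\f_E+u$ is a smooth closed positive solution of \eqref{W} on a region of $\C^n\times\R$. Such a $u$ also solves \eqref{extended} with the Euclidean operator $E=\pi d^*\nabla^*\nabla d$. We fix $K=K(n)$ so that this system is strongly parabolic for small $|u|$. We write $Q_r(x,t)=\overline{B_r(x)}\times[t-r^4,t]$ and $Q_r=Q_r(0,0)$.

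\begin{lemma}\label{regularity}
There is $\eps_1=\eps_1(n)>0$ such that any two local solutions $u,u'$ on $Q_r(x,t)$ with $|u|,|u'|\leq\eps_1$ satisfy
$$
|D^j(u-u')|(x,t)\leq C_j\,r^{-j}\sup_{Q_r(x,t)}|u-u'|\,,\qquad j\geq1\,.
$$
\end{lemma}
\begin{proof}
We may work on $Q_1$. Consider first the case $u'=0$ and put $[u]=\max_{1\leq j\leq4}|D^ju|^{1/j}$. By \eqref{Wlocal}, $u$ solves a strongly parabolic linear system $\p_tu=\sum_{j=1}^4b_jD^ju$ whose coefficients are smooth functions of $(u,Du,D^2u)$. Suppose that $[u]\leq2$ on $Q_1$. Then $\p_tu$ is bounded, so by interpolation the coefficients are uniformly H\"older continuous in space and time on $Q_{3/4}$. Iterating the Schauder estimates we get
\begin{equation}\label{conditional}
[u]\leq2\ \mbox{ on }Q_1\quad\Longrightarrow\quad |D^ju(0,0)|\leq C_j\sup_{Q_1}|u|\,.
\end{equation}
In general let $s(x,t)=\min\{1-|x|,(1+t)^{1/4}\}$ and let $y\in Q_1$ be a maximum point of $s[u]$. If the maximum exceeds $2$, then $r=1/[u](y)$ is smaller than $s(y)/2$. On $Q_r(y)$ we have $s\geq s(y)/2$, hence $[u]\leq2/r$. Rescaling $Q_r(y)$ to $Q_1$ gives a local solution with $[u]\leq2$ and $[u](0,0)=1$. This contradicts \eqref{conditional} if $\eps_1$ is small. Therefore $[u]\leq4$ on $Q_{1/2}$, and \eqref{conditional} applies after rescaling.

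For two solutions, the case just treated bounds all derivatives of $u$ and $u'$ on $Q_{1/2}$. There $u-u'$ solves a homogeneous strongly parabolic linear system whose coefficients are bounded with all their derivatives. The Schauder estimates give the claim.
\end{proof}

\begin{lemma}\label{duhamel}
Let $u,u'$ be local solutions on $B_1\times(0,t_1]$, $t_1\leq1$, with $|u|,|u'|\leq\eps\leq\eps_1$. Suppose that $w=u-u'$ satisfies $|w|\leq m$ and that, as $t\to0$, it converges in the sense of distributions to a form $w_0$ with $|w_0|\leq m_0$. Then
$$
|w(0,t)|\leq C\left(m_0+(\eps+t^{1/4})\,m\right),\qquad 0<t\leq t_1\,.
$$
\end{lemma}
\begin{proof}
We write the equation as $\p_tu+Pu=\ddb\mathcal N(u)$, where $P$ is a homogeneous strongly elliptic operator of order four with constant coefficients and
$$
\mathcal N(u)=\big(A_1(\f_E+u)-A_1(\f_E)\big)D^2u+A_2(\f_E+u)(Du,Du)\,.
$$
Lemma \ref{regularity} with $r=t^{1/4}/2$ gives, on $B_{1/2}$,
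$$
|D^ju|+|D^ju'|\leq C_j\eps\,t^{-j/4},\qquad |D^jw|\leq C_jm\,t^{-j/4}.
$$
Hence $|\mathcal N(u)-\mathcal N(u')|\leq C\eps m\,t^{-1/2}$ there. Let $\zeta$ be a cut-off function supported in $B_{1/2}$ with $\zeta(0)=1$. Then
$$
(\p_t+P)(\zeta w)=\zeta\,\ddb\big(\mathcal N(u)-\mathcal N(u')\big)+[P,\zeta]w\,,\qquad |[P,\zeta]w|\leq Cm\,t^{-3/4}.
$$
The kernel $H_t$ of $e^{-tP}$ is a Schwartz function, and $\|D^jH_t\|_{L^1}=C_jt^{-j/4}$ by scaling. We apply Duhamel's formula and integrate by parts twice in the term containing $\mathcal N$. This yields
$$
|w(0,t)|\leq Cm_0+C\eps m\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds+Cm\int_0^ts^{-3/4}\,ds\,,
$$
which is the stated bound.
\end{proof}

\subsection{A lower bound for the existence time}
We denote by $\|\cdot\|_\f$ the sup norm on $M$ defined by the metric of $\f$.

\begin{definition}
A positive form $\f$ on $M$ is {\rm $\delta$-flat at scale $r$} if for every $x\in M$ there is a local biholomorphism $\Phi\colon B_r\subset\C^n\to M$, not necessarily injective, such that $\Phi(0)=x$ and $|\Phi^*\f-\f_E|\leq\delta$.
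\end{definition}

\begin{prop}\label{time}
For every sufficiently small $\eps>0$ there are $\delta,\tau>0$, depending only on $n$ and $\eps$, with the following property. If a smooth balanced structure $\f_0$ on a compact manifold is $\delta$-flat at scale $r$, then $T>\tau r^4$ and $\|\f(t)-\f_0\|_{\f_0}\leq\eps$ for $0\leq t\leq\tau r^4$.
\end{prop}
\begin{proof}
We may assume $r=1$, $\tau\leq1$ and $\delta\leq\eps$. Suppose that the bound holds on $[0,t_1]$, where $t_1\leq\tau$ and $t_1<T$. For $\Phi$ as in the definition, $u=\Phi^*\f-\f_E$ satisfies $|u|\leq3\eps$, and $|u|\leq\delta$ at $t=0$. Lemma \ref{duhamel} with $u'=0$, applied at each $x\in M$, gives
$$
\|\f(t)-\f_0\|_{\f_0}\leq C(\delta+\eps^2+\eps\tau^{1/4})\,,\qquad t\leq t_1\,.
$$
If $C\eps\leq1/4$, we can choose $\delta$ and $\tau$ so that the right hand side is at most $\eps/2$. By continuity the bound then holds on $[0,\tau]\cap[0,T)$.

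If $T\leq\tau$, lemma \ref{regularity} bounds all derivatives of $\f$ on $M\times[T/2,T)$. Then $\f(t)$ converges smoothly to a balanced structure as $t\to T$, and the solution can be continued. Hence $T>\tau$.
\end{proof}

\subsection{Charts from curvature bounds}
The next lemma adapts a familiar construction in K\"ahler geometry. We use H\"ormander's estimate in the following form \cite[VIII.6]{Dem}. On a Stein $n$-manifold with K\"ahler form $\ddb\phi$, every $\op$-closed $(n,1)$-form $\alpha\in L^2(e^{-\phi})$ equals $\op\beta$ for some $\beta$ with $\int|\beta|^2e^{-\phi}\leq\int|\alpha|^2e^{-\phi}$.

\begin{lemma}\label{charts}
For every $\delta>0$ there is $\kappa=\kappa(n,\delta)>0$ such that a smooth balanced structure on a compact manifold with $\Lambda(\f)\leq\kappa r^{-2}$ is $\delta$-flat at scale $r$.
\end{lemma}
\begin{proof}
We may take $r=1$. It suffices to consider a sequence of pointed balanced manifolds $(M_j,g_j,J_j,x_j)$ with $\Lambda\to0$, and to construct the required map at $x_j$ for large $j$.

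Pull $g_j$ back by the exponential map to balls of $T_{x_j}M_j$ whose radii tend slowly to infinity, and take the harmonic coordinates of Jost and Karcher \cite{JK} there. We obtain local diffeomorphisms $B_4\to M_j$, sending $0$ to $x_j$, such that the pulled back metrics converge to the Euclidean one in $C^{1,1/2}(\overline{B_4})$. On a Hermitian manifold $|\nabla J|\leq C|d\omega|$. So, after orthogonal changes of coordinates, $J_j$ converges in $C^1$ to the complex structure of $\C^n$.

For large $j$ the function $\phi=|z|^2$ is then strictly $J_j$-plurisubharmonic, and its Levi form converges uniformly to the Euclidean form. The exhaustion $-\log(16-|z|^2)$ shows that $(B_4,J_j)$ is Stein. Let $\Omega_j$ be the $(n,0)$-part of $dz^1\wedge\dots\wedge dz^n$ with respect to $J_j$, and let $h$ be one of the functions $1,z^1,\dots,z^n$. The $(n,1)$-forms $d(h\Omega_j)$ tend to zero uniformly. H\"ormander's estimate gives $J_j$-holomorphic $n$-forms $h_j\Omega_j$ with $h_j\to h$ in $L^2(B_4)$. The equation
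$$
d\big((h_j-h)\Omega_j\big)=-d(h\Omega_j)
$$
is a first order system for $h_j-h$ with injective symbol. Its leading coefficients converge in $C^1$ and the others are bounded. The interior $L^p$ estimates thus give $h_j\to h$ uniformly on $B_3$.

Dividing the functions obtained from $z^1,\dots,z^n$ by the one obtained from $1$, we get $J_j$-holomorphic maps $w_j\colon B_3\to\C^n$ which converge uniformly to the identity. On a balanced manifold holomorphic functions are harmonic, because $d(d^cw\wedge\f)=dd^cw\wedge\f$. By the Schauder estimates the convergence holds in $C^1(B_2)$. For large $j$ the inverse of $w_j-w_j(0)$ is defined on $B_1$, and its composition with $B_4\to M_j$ is the required map.
\end{proof}

\section{Proof of theorem \ref{main1}}
We first need to regularize closed forms.

\begin{lemma}\label{approx}
Let $\theta,\hat\theta$ be real $(p,p)$-forms on $M$, with $\theta$ closed and in $L^\infty$, and $\hat\theta$ continuous. There are smooth closed real $(p,p)$-forms $\theta_j$ converging to $\theta$ as currents such that $\limsup\|\theta_j-\hat\theta\|\leq\|\theta-\hat\theta\|$, in the $L^\infty$ norm of any given continuous metric.
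\end{lemma}
\begin{proof}
For a smooth background metric, $\Delta_{BC}$ is elliptic and self-adjoint, and its kernel consists of smooth closed forms \cite{Sch}. So $\theta$ is the sum of such a form and of $\Delta_{BC}\gamma$, with $\gamma\in W^{4,q}$ for every $q<\infty$. The form $\Delta_{BC}\gamma-\p\op\,\op^*\p^*\gamma$ is closed and lies in ${\rm Im}\,\p^*+{\rm Im}\,\op^*$, hence it vanishes. Taking real parts we get $\theta=\theta_*+\ddb\beta$, with $\theta_*$ smooth and closed and $\beta$ real of class $C^1$.

Let $\{\zeta_l\}$ be a partition of unity subordinate to a finite holomorphic atlas. We define $\theta_j$ by mollifying each $\zeta_l\beta$ in its chart. The form $\ddb(\zeta_l\beta)$ is the sum of $\zeta_l(\theta-\hat\theta)$ and a continuous form. Hence $\theta_j-\hat\theta$ differs from the sum of the mollifications of the forms $\zeta_l(\theta-\hat\theta)$ by an error which tends to zero uniformly. The estimate follows, since the metric is continuous and $\sum\zeta_l=1$.
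\end{proof}

We can now prove slightly more than is needed, allowing $L^\infty$ perturbations as in \cite{HZ}.

\begin{prop}\label{rough}
There are $0<\delta_n<\eps_n$ with the following property. Let $\hat\f$ be a continuous positive form on $M$ and let $\f_0$ be a closed real $(n-1,n-1)$-form in $L^\infty$ with $\|\f_0-\hat\f\|_{\hat\f}\leq\delta_n$. For every small $t_0>0$, equation \eqref{W} has exactly one smooth closed solution on $(0,t_0]$ such that $\|\f(t)-\hat\f\|_{\hat\f}\leq\eps_n$ and $\f(t)\to\f_0$ as currents. It lies in the Bott-Chern class of $\f_0$. If $\f_0=\hat\f$, then $\f(t)\to\f_0$ uniformly.
\end{prop}
\begin{proof}
By uniform continuity, for every $\delta>0$ the form $\hat\f$ is $\delta$-flat at some scale. Fix a small $\eps=\eps(n)$, let $\delta\leq\eps$ and $\tau$ be given by proposition \ref{time}, and put $\delta_n=\delta/5$, $\eps_n=4\eps$. Choose $r$ such that $\hat\f$ is $\delta_n$-flat at scale $r$, and let $\f_{0,j}$ be the approximations of $\f_0$ given by lemma \ref{approx}. For large $j$ they are balanced and $\delta$-flat at scale $r$. So the corresponding solutions $\f_j$ exist on $[0,\tau r^4]$ and satisfy $\|\f_j(t)-\hat\f\|_{\hat\f}\leq\eps_n$.

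By lemma \ref{regularity}, their derivatives of order $l$ in a fixed atlas are $O(t^{-l/4})$, uniformly in $j$. A subsequence therefore converges smoothly for $t>0$ to a solution $\f$. Since $W(\f_j)=O(t^{-1/2})$ uniformly in $j$, we obtain the identity of currents
$$
\f(t)=\f_0+\ddb\int_0^tW(\f(s))\,ds\,.
$$
It gives both the initial condition and the Bott-Chern class.

If $\f_0=\hat\f$, then $\f_{0,j}\to\f_0$ uniformly. Proposition \ref{time} then applies to $\f_{0,j}$, for large $j$, with an arbitrarily small $\eps'$ in place of $\eps$ and at a scale independent of $j$. Thus $\f$ is continuous at $t=0$.

Finally let $\f,\f'$ be two solutions as in the statement and put $m(t)=\sup_{0<s\leq t}\|\f(s)-\f'(s)\|_{\hat\f}$. Lemma \ref{duhamel}, with $m_0=0$, gives $m(t)\leq C(\eps_n+t^{1/4}/r)\,m(t)$ with $C=C(n)$. We may assume $C\eps_n\leq1/2$. Then $\f=\f'$ for small $t$, and afterwards by section \ref{smooth}.
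\end{proof}

\begin{proof}[Proof of theorem $\ref{main1}$]
We apply proposition \ref{rough} with $\hat\f=\f_0$ and continue the solution by section \ref{smooth}. Every solution which is continuous at $t=0$ belongs for a short time to the class in that proposition, so uniqueness holds. If $\omega_0$ is closed, lemma \ref{approx} approximates it uniformly by smooth K\"ahler forms. We may use these to define the $\f_{0,j}$. Then $\f$ is a limit of Calabi flows for small $t>0$, and it remains a Calabi flow by section \ref{smooth}.

Now let $T<\infty$ and fix one pair $\delta=\delta(n)$, $\tau=\tau(n)$ as in proposition \ref{time}. Whenever $\f(t)$ is smooth and $\delta$-flat at scale $r$, we have $T-t>\tau r^4$. A sequence $\f(t_j)$ converging uniformly to a positive form is eventually $\delta$-flat at a fixed scale, which proves 1. By lemma \ref{charts}, the inequality $\Lambda(\f(t))\leq\kappa r^{-2}$ must fail for $r^4=(T-t)/\tau$. This proves 2 with $\kappa_n=\kappa\sqrt\tau$.
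\end{proof}

\section{The flow on twistor fibrations}
From now on $n\geq3$, and we write
$$
k=n-3\,,\qquad c=n-1=k+2\,.
$$

\subsection{The manifolds}
We identify $\mathbb{CP}^1$, with affine coordinate $\zeta$, with the unit sphere $S^2\subset\R^3$. Its area form is $\chi=2i(1+|\zeta|^2)^{-2}d\zeta\wedge d\bar\zeta$. Let $\Sigma$ be a compact Riemann surface with a non-constant holomorphic map to $S^2$. We omit pull-backs from the notation.

Let $T^4$ be a quotient of $\C^2$, with coordinates $w_1,w_2$, by a lattice. The pull-back to $\Sigma$ of the twistor fibration of $T^4$ is the manifold $X=\Sigma\times T^4$ with the following complex structure. If $z$ is a local coordinate on $\Sigma$, the $(1,0)$-forms are spanned by
$$
dz\,,\qquad \alpha=dw_1+\zeta\,d\bar w_2\,,\qquad\beta=dw_2-\zeta\,d\bar w_1\,;
$$
near $\zeta=\infty$ one uses $\alpha/\zeta$ and $\beta/\zeta$. The functions $z$, $w_1+\zeta\bar w_2$, $w_2-\zeta\bar w_1$ are holomorphic coordinates, and the wedge product of their differentials is $dz\wedge\alpha\wedge\beta$. Consider the global $(1,1)$-form
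\begin{align*}
\sigma&=\frac{i(\alpha\wedge\bar\alpha+\beta\wedge\bar\beta)}{1+|\zeta|^2}\\
&=i\,\frac{(1-|\zeta|^2)\sum_j dw_j\wedge d\bar w_j+2\bar\zeta\,dw_1\wedge dw_2-2\zeta\,d\bar w_1\wedge d\bar w_2}{1+|\zeta|^2}\,.
\end{align*}
Then $\sigma^2/2$ is a constant volume form on $T^4$, and in particular it is closed. The following identity also underlies the reduction in \cite{FHP}.

\begin{lemma}\label{twistor}
For $h\in C^\infty(\Sigma)$ we have $\ddb(h\sigma)=\mathcal Lh\wedge\sigma$, where $\mathcal Lh=\ddb h+h\chi$.
\end{lemma}
\begin{proof}
Differentiating the coefficients in the second expression for $\sigma$, we find
$$
\sigma_{\bar\zeta}=\frac{2i\,\alpha\wedge\beta}{(1+|\zeta|^2)^2}\,,\qquad
\sigma_{\zeta\bar\zeta}=-\frac{2\sigma}{(1+|\zeta|^2)^2}\,.
$$
Comparing types, $\p\sigma=d\bar\zeta\wedge\sigma_{\bar\zeta}$ and $\op\sigma=d\zeta\wedge\sigma_\zeta$. Therefore $\op h\wedge\p\sigma=\p h\wedge\op\sigma=0$, and $\ddb\sigma=-i\,d\zeta\wedge d\bar\zeta\wedge\sigma_{\zeta\bar\zeta}=\chi\wedge\sigma$.
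\end{proof}

\subsection{The reduced system}
Let $Y=\mathbb{CP}^k$ and, for $R>0$, let $\omega_Y$ be the Fubini-Study form whose Ricci form is $R\,\omega_Y$. Put $\upsilon=\omega_Y^k/k!$ and $\f_Y=\omega_Y^{k-1}/(k-1)!$. When $k=0$ these are read as $\upsilon=1$ and $\omega_Y=\f_Y=0$. On $M=X\times Y$ we consider the metrics
$$
\omega=\eta+b\,\sigma+f\,\omega_Y\,,\qquad b^2f^k=1\,,
$$
where $\eta$ is a positive area form and $b,f$ are positive functions on $\Sigma$. They are balanced, because each summand of
\begin{equation}\label{ansatz}
\f=\frac{\sigma^2}{2}\wedge\upsilon+\frac{\eta}{b}\wedge\sigma\wedge\upsilon+\frac{\eta}{f}\wedge\frac{\sigma^2}{2}\wedge\f_Y
\end{equation}
is closed. In the above coordinates $\det g=\eta_{z\bar z}(1+|\zeta|^2)^{-2}\det g_Y$. So $\rho=\rho_\eta+\chi+R\,\omega_Y$, where $\rho_\eta$ is the Ricci form of $\eta$. Define functions $S_1,S_2$ on $\Sigma$ by
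\begin{equation}\label{S}
S_1\eta=\rho_\eta+\chi+c\,\frac{\mathcal Lb}{b}\,,\qquad
S_2\eta=\rho_\eta+\chi+\frac Rf\,\eta+c\,\frac{\ddb f}{f}\,.
\end{equation}
By lemma \ref{twistor},
$$
\rho\wedge\omega+c\,\ddb\omega=S_1\,\eta\wedge b\sigma+S_2\,\eta\wedge f\omega_Y+R\,\omega_Y\wedge(b\sigma+f\omega_Y)\,.
$$
The Hodge dual of the last term is a sum of products of a $2$-form on $\Sigma$ with powers of $\sigma$ and $\omega_Y$. It is closed, so it does not contribute to \eqref{W}. The duals of the first two terms are $(S_1/b)\,\sigma\wedge\upsilon$ and $(S_2/f)\frac{\sigma^2}2\wedge\f_Y$. Hence \eqref{ansatz} solves \eqref{W} provided that
\begin{equation}\label{reduced}
\p_t\Big(\frac\eta b\Big)=\mathcal L\Big(\frac{S_1}{b}\Big)\,,\qquad
\p_t\Big(\frac\eta f\Big)=\ddb\Big(\frac{S_2}{f}\Big)\,.
\end{equation}

\begin{prop}\label{selfsimilar}
Suppose that $(\eta,b,f)$ satisfies $S_2=Rf$ and $\mathcal L(S_1/b)=-\gamma\,\eta/b$ for a constant $\gamma>0$. Then
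$$
\omega(t)=\lambda\,\eta+\lambda^{-k/2}\,b\,\sigma+\lambda f\,\omega_Y\,,\qquad\lambda=\sqrt{1-t/T}\,,\qquad T=\frac{c}{4\gamma}\,,
$$
is a maximal solution of \eqref{flow}, and $\Lambda(\f(t))=\Lambda(\f(0))/\lambda$. Moreover $M$ has no K\"ahler metric.
\end{prop}
\begin{proof}
By \eqref{S} we have $S_j(t)=S_j(0)/\lambda$. Both sides of the second equation in \eqref{reduced} vanish. The first one becomes $\frac{d}{dt}\lambda^{1+k/2}=-\gamma\lambda^{k/2-1}$, which holds by the choice of $T$.

Dilations of $(w_1,w_2)$ are local biholomorphisms which multiply $\sigma$ by a constant. So $\omega(t)$ is locally holomorphically isometric to $\lambda\,\omega(0)$, and this gives the formula for $\Lambda$. By lemma \ref{twistor}, the non-zero semipositive form $b^{-1}\eta\wedge\sigma\wedge\upsilon$ is exact, which excludes K\"ahler metrics. In particular $\Lambda(\f(0))>0$, and the solution cannot be continued up to $T$.
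\end{proof}

\section{Proof of theorem \ref{main2}}
We construct $\Sigma$, $R$ and $(\eta,b,f)$ as in proposition \ref{selfsimilar}. On $S^2$ we use the probability measure $\mu=\chi/4\pi$ and write $\bar h=\int h\,d\mu$. We define $\Delta$ by $\ddb h=(\Delta h)\chi$ and put $L=\Delta+1$, so that $\mathcal Lh=(Lh)\chi$. Let $\Gamma$ be the group of rotations of the cube $[-1,1]^3$.

\subsection{Two lemmas on the sphere}
There are no $\Gamma$-invariant spherical harmonics of degree $1$, $2$ or $3$. Indeed, in these degrees the half turns about the coordinate axes fix only the linear combinations of $x_1^2,x_2^2,x_3^2$ and $x_1x_2x_3$. Among these, the quarter turns fix only the multiples of $|x|^2$.

On harmonics of degree $l$ the operator $L$ has eigenvalue $-(l-1)(l+2)/2$. Hence $L\colon W^{2,q}\to L^q$ is an isomorphism between the spaces of $\Gamma$-invariant functions, for $1<q<\infty$. A harmonic $h_l$ of degree $l$ satisfies $\|h_l\|_\infty\leq\sqrt{2l+1}\,\|h_l\|_2$, and
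$$
\sum_{l\geq4}\frac{4(2l+1)}{(l-1)^2(l+2)^2}=\frac43\sum_{l\geq4}\Big(\frac1{(l-1)^2}-\frac1{(l+2)^2}\Big)=\frac43\Big(\frac19+\frac1{16}+\frac1{25}\Big)<\frac13\,.
$$
By the Cauchy-Schwarz inequality, every invariant $h\in L^2$ therefore satisfies
\begin{equation}\label{gap}
\|L^{-1}h-\bar h\|_\infty\leq\tfrac1{\sqrt3}\,\|h-\bar h\|_2\,.
\end{equation}

\begin{lemma}\label{potential}
There is $\eps_0>0$ with the following property. Let $\psi\in C^0(S^2)$ satisfy $|\psi|\leq\eps_0$, and suppose that $m=1+\Delta\psi$ is a non-negative function in $L^{3/2}$. Then every $\Gamma$-invariant function $F$ with $m/2\leq F\leq m$ satisfies
$$
\big|L^{-1}F-\bar F\big|\leq\tfrac3{10}\,\bar F\,.
$$
\end{lemma}
\begin{proof}
Suppose that $\psi_j,m_j,F_j$ violate the conclusion and $\|\psi_j\|_\infty\to0$. Then $m_j\mu\to\mu$ weakly. Along a subsequence, $F_j\mu\to h\mu$ weakly for an invariant function $h$ with $1/2\leq h\leq1$. Since $\|h-\bar h\|_2\leq\|h-\frac34\|_2\leq\frac14\leq\bar h/2$, inequality \eqref{gap} gives
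$$
\|L^{-1}h-\bar h\|_\infty\leq\frac{\bar h}{2\sqrt3}<\frac3{10}\,\bar h\,.
$$
It is thus enough to show that $L^{-1}F_j\to L^{-1}h$ uniformly.

Let $U_j$ and $U$ be the solutions with mean zero of $\Delta U_j=F_j-\bar F_j$ and $\Delta U=h-\bar h$. They are continuous, and $U_j\to U$ in $L^1$. By Hartogs' lemma, if continuous functions $w_j$ with $\Delta w_j\geq-1$ converge in $L^1$ to a continuous function $w$, then $\limsup\max(w_j-w)\leq0$. Since $0\leq F_j\leq m_j$, this applies both to $U_j$ and to $\psi_j-U_j$. Hence $U_j\to U$ uniformly. We conclude by \eqref{gap} and the identity $L^{-1}F_j=\bar F_j+U_j-L^{-1}U_j$.
\end{proof}

Let $I=\int\log|x-y|\,d\mu(y)$, which does not depend on $x\in S^2$. For a finite set $Z\subset S^2$ we put
$$
G(x)=\sum_{y\in Z}\big(I-\log|x-y|\big)\,.
$$

\begin{lemma}\label{points}
For every $\eps>0$ there are $\Gamma$-invariant sets $Z$, of arbitrarily large even cardinality $N$, such that $G\geq-\eps N$ and $\|e^G\|_{3/2}\leq e^{\eps N}$.
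\end{lemma}
\begin{proof}
The group $\Gamma$ has a spherical triangle as a fundamental domain. In an area-preserving chart containing this triangle, take the points of a square grid of mesh $1/j$ which lie in the triangle at distance at least $1/j$ from its boundary. Let $Z$ be their orbit. Then $N$ is a multiple of $24$ comparable to $j^2$, and $Z$ becomes equidistributed with respect to $\mu$ as $j\to\infty$. Moreover the mutual distances in $Z$ are bounded below by a fixed multiple of $N^{-1/2}$. So, for any $x$ and any $l\geq2$, the $l$-th closest point of $Z$ has distance at least $c_1\sqrt{l/N}$ from $x$, with $c_1>0$ independent of $j$.

For $0<r<1$ write
$$
G(x)=\sum_{y\in Z}\big(I-\log\max\{|x-y|,r\}\big)+\sum_{y\in Z}\log^+\frac r{|x-y|}\,.
$$
As $j\to\infty$, the first sum divided by $N$ converges uniformly in $x$ to a constant, and this constant tends to $0$ with $r$. The second sum is non-negative and at most
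$$
\log^+\frac1{{\rm dist}(x,Z)}+\int_0^\infty\log^+\frac{r\sqrt N}{c_1\sqrt s}\,ds=\log^+\frac1{{\rm dist}(x,Z)}+\frac{r^2N}{2c_1^2}\,.
$$
Choosing first $r$ small and then $j$ large, we get $G\geq-\eps N$ and
$$
e^{G(x)}\leq e^{\eps N/2}\Big(1+\sum_{y\in Z}|x-y|^{-1}\Big)\,.
$$
The last factor has $L^{3/2}$ norm $O(N)$, and the lemma follows.
\end{proof}

\subsection{The choice of the curve}
For $Z$ as in lemma \ref{points}, let $\Sigma\to S^2$ be the double cover branched over $Z$. The elements of $\Gamma$ lift to automorphisms of $\Sigma$. We call a function on $\Sigma$ \emph{invariant} if it is fixed by all the lifts, that is, if it is the pull-back of a $\Gamma$-invariant function on $S^2$.

In suitable coordinates near a branch point $\zeta=z^2$. There $\chi$ vanishes like $|z|^2$, while $e^G$ is $|z|^{-2}$ times a smooth positive function. So $\eta_0=e^G\chi$ is a smooth positive area form on $\Sigma$. Away from $Z$ we have $\ddb G=\frac N4\chi$ and $\rho_\chi=\chi$. Therefore, on all of $\Sigma$,
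\begin{equation}\label{a}
\rho_{\eta_0}+n\chi=-a\chi\,,\qquad a=\frac N4-n-1\,.
\end{equation}
We take $N$ so large that $a\geq N/5$.

We will repeatedly use the method of sub- and supersolutions for equations $\ddb w=H(x,w)\eta_0$ on $\Sigma$, with $H$ and $\p_wH$ continuous and $\p_wH>0$. If a subsolution and a supersolution exist, then there is a unique solution; it lies between them and belongs to every $W^{2,q}$. By uniqueness it is invariant when the data are. Points are removable singularities for bounded solutions of Poisson equations with right hand side in $L^{3/2}$, so we may pass freely between $\Sigma$ and $S^2$.

Let $\mathcal V$ be the set of continuous invariant functions $v$ with $1\leq v\leq2$.

\begin{lemma}\label{liouville}
The set $Z$ can be chosen so that, for every $v\in\mathcal V$, the equation
$$
\chi+\ddb\psi=v\,e^{a\psi}\eta_0
$$
has a solution $\psi_v$ with $|\psi_v|\leq\eps_0$.
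\end{lemma}
\begin{proof}
Let $\eps=\eps_0/4$. By lemma \ref{points} we can arrange that $G\geq-\eps a$ and $\|e^G\|_{3/2}\leq e^{\eps a}$, with $a$ as large as we wish. On $S^2$ the equation reads $1+\Delta\psi=v\,e^{G+a\psi}$. The constant $\eps$ is a supersolution.

Let $\xi$ be the solution with mean zero of $\Delta\xi=e^G-\int e^Gd\mu$. It is smooth on $\Sigma$. Since $W^{2,3/2}(S^2)\subset C^0$, we have $|\xi|\leq Ce^{\eps a}$ with an absolute constant $C$. Put $\psi_-=e^{-2\eps a}\xi-3\eps$. For large $a$ we have $|\psi_-+3\eps|\leq1/a\leq\eps$ and
$$
1+\Delta\psi_-\geq e^{G-2\eps a}\geq2e^{G+1-3\eps a}\geq v\,e^{G+a\psi_-}\,.
$$
Thus $\psi_-$ is a subsolution, and $-4\eps\leq\psi_v\leq\eps$.
\end{proof}

The regime $a\to\infty$ is a version of the zero temperature limit studied by Berman \cite{Ber}.

\subsection{The fixed point argument}
We now fix $Z$ as in lemma \ref{liouville}. Constants may depend on $Z$ and $n$, but not on $R$. We seek invariant functions $v,u,\psi$ and set
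\begin{equation}\label{unknowns}
f=e^{2u}\,,\qquad b=e^{-ku}\,,\qquad\eta=e^{a\psi-cku}\eta_0\,,\qquad q_u=i\,\p u\wedge\op u\,.
\end{equation}
From \eqref{S} and \eqref{a} we compute
\begin{align*}
S_1\eta&=-a(\chi+\ddb\psi)+ck^2q_u\,,\\
(S_2-S_1)\eta&=Re^{-2u}\eta+c^2\,\ddb u-c(k^2-4)q_u-c\chi\,.
\end{align*}
Hence the three conditions $S_1=-avb$, $S_2=Rf$ and $\mathcal L(S_1/b)=-\gamma\eta/b$ are together equivalent to the system
\begin{align}
\chi+\ddb\psi&=v\,e^{a\psi-nku}\eta_0+\frac{ck^2}a\,q_u\,,\label{E1}\\
c^2\,\ddb u&=2R\sinh(2u)\,\eta+\Theta\,,\label{E2}\\
Lv&=\frac\gamma a\,F\,,\label{E3}
\end{align}
where
$$
\Theta=c\chi+c(k^2-4)q_u+av\,e^{-ku}\eta\,,\qquad F=e^{G+a\psi-(c-1)ku}\,.
$$
(For $n=3$ the function $u$ does not affect the metric, but it is harmless to keep it.)

For a small $\theta>0$, let $\mathcal U$ be the set of invariant $u\in C^1(\Sigma)$ with $\|u\|_{C^1}\leq\theta$. We define a map $(v,u)\mapsto(v^\sharp,u^\sharp)$ on the closed convex set $\mathcal V\times\mathcal U\subset C^0\times C^1$ in three steps.

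\medskip\noindent\emph{Step 1: the function $\psi$.}
The functions $v\,e^{a\psi_v}$ are bounded above and away from zero uniformly in $v$, and $0\leq q_u\leq C\theta^2\eta_0$. So, for a large constant $C$ and small $\theta$, the functions $\psi_v+C\theta$ and $\psi_v-C\theta$ are a supersolution and a subsolution of \eqref{E1}. That equation therefore has a unique solution $\psi=\psi(v,u)$, which is invariant and satisfies
\begin{equation}\label{close}
|\psi(v,u)-\psi_v|\leq C\theta\,.
\end{equation}
In the same way, if $(v',u')$ has small distance $d$ from $(v,u)$, then $\psi(v,u)\pm Cd$ are barriers for $\psi(v',u')$. Thus $\psi$ is a continuous map into $C^0$. From now on $\eta$, $\Theta$ and $F$ are formed with this $\psi$.

\medskip\noindent\emph{Step 2: the function $v^\sharp$.}
We put
$$
v^\sharp=\frac{3}{2\bar F}\,L^{-1}F\,.
$$
When $u=0$ we have $F=(1+\Delta\psi_v)/v$, so lemmas \ref{potential} and \ref{liouville} give $\frac{21}{20}\leq v^\sharp\leq\frac{39}{20}$. By \eqref{close}, passing to a general $u\in\mathcal U$ changes $F$ by $O(\theta)$ in $L^{3/2}(S^2)$. It therefore changes $v^\sharp$ by $O(\theta)$ in $C^0$, uniformly in $v$. We fix $\theta$ so small that $v^\sharp\in\mathcal V$ for all $(v,u)$. The function $v^\sharp$ depends continuously on $(v,u)$. It stays in a bounded subset of $W^{2,3/2}(S^2)$, which is relatively compact in $C^0$.

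\medskip\noindent\emph{Step 3: the function $u^\sharp$.}
We have $C^{-1}\eta_0\leq\eta\leq C\eta_0$ and $-C_1\eta\leq\Theta\leq C_1\eta$, uniformly in $(v,u)$. Using constants as barriers, we see that
$$
c^2\,\ddb u^\sharp=2R\sinh(2u^\sharp)\,\eta+\Theta
$$
has a unique solution, which is invariant and satisfies $2R|\sinh(2u^\sharp)|\leq C_1$. Consequently $|u^\sharp|\leq C_1/(4R)$, and $\ddb u^\sharp$ is bounded independently of $R$. For $R\geq1$ the functions $u^\sharp$ thus stay in a fixed bounded subset of $C^{1,1/2}(\Sigma)$. By interpolation $\|u^\sharp\|_{C^1}\to0$ as $R\to\infty$, uniformly in $(v,u)$. We fix $R$ so large that $u^\sharp\in\mathcal U$ for all $(v,u)$. The map $(v,u)\mapsto u^\sharp$ has relatively compact image in $C^1$, and together with uniqueness this shows that it is continuous.

\medskip
Schauder's fixed point theorem now gives a pair with $(v^\sharp,u^\sharp)=(v,u)$. With $\psi=\psi(v,u)$, it solves \eqref{E1}--\eqref{E3} for $\gamma=3a/(2\bar F)>0$. On $\Sigma$ equation \eqref{E3} reads
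$$
\ddb v+v\chi=\frac\gamma a\,e^{a\psi-(c-1)ku}\eta_0\,.
$$
So the $\eta_0$-Laplacians of $\psi$, $u$ and $v$ are smooth functions of the point of $\Sigma$ and of $(\psi,u,v,du)$. By elliptic regularity the three functions are smooth on $\Sigma$. The triple $(\eta,b,f)$ defined in \eqref{unknowns} satisfies the hypotheses of proposition \ref{selfsimilar}, and theorem \ref{main2} is proved. \qed

\begin{rem}{\em
For $n=3$ the Riemannian metric of the solution is the product $\sqrt{1-t/T}\,g_\Sigma+g_{T^4}$. Thus the threefold collapses onto the flat torus at the singular time.}
\end{rem}

\section{The flow on complex parallelizable manifolds}
A left-invariant Hermitian metric on a complex Lie group has a holomorphic unitary frame, so its Chern connection is flat. In particular $\rho=0$.

\begin{prop}
For every $n\geq5$ there is a compact complex $n$-manifold with a solution of \eqref{flow} which is Chern-flat at all times and becomes singular in finite time.
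\end{prop}
\begin{proof}
Let $M$ be the product of a compact quotient of ${\rm SL}(2,\C)$ by a lattice with a complex torus of dimension $k=n-3\geq2$. Let $\omega_Y$ be a flat K\"ahler form on the torus, and define $\upsilon$ and $\f_Y$ as before. On the first factor choose an invariant holomorphic coframe with $d\alpha^1=\alpha^2\wedge\alpha^3$ and cyclic permutations. Put $e_j=i\alpha^j\wedge\bar\alpha^j$ and $\omega_G=e_1+e_2+e_3$. Then $\ddb e_1=e_2\wedge e_3$ and cyclically, so $\ddb\omega_G=\omega_G^2/2$.

For $\omega=x\,\omega_G+f\,\omega_Y$, with $x$ and $f$ constant in space, we find
$$
\f=x^2f^k\,\frac{\omega_G^2}2\wedge\upsilon+x^3f^{k-1}\,\frac{\omega_G^3}6\wedge\f_Y\,,\qquad W(\f)=(k+2)f^k\,\omega_G\wedge\upsilon\,.
$$
The form $\f$ is closed, and the flow becomes
$$
\frac d{dt}(x^2f^k)=(k+2)f^k\,,\qquad\frac d{dt}(x^3f^{k-1})=0\,.
$$
The solution with $x(0)=f(0)=1$ is
$$
x=\sqrt{1-2(n-4)t}\,,\qquad f=x^{-3/(n-4)}\,,
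$$
which degenerates at $T=1/(2(n-4))$.
\end{proof}

\begin{rem}\label{iwasawa}{\em
On the Iwasawa manifold $d\alpha^1=d\alpha^2=0$ and $d\alpha^3=\alpha^1\wedge\alpha^2$. For $\omega=\sum g_je_j$ we get $\ddb\omega=g_3\,e_1\wedge e_2$ and $W=2g_3^2(g_1g_2)^{-1}e_3$. So $g_1g_3$ and $g_2g_3$ are constant, and $\frac d{dt}(g_1g_2)=2g_3^2/(g_1g_2)$. The solution with $g_j(0)=1$ is
$$
g_1=g_2=g_3^{-1}=(1+6t)^{1/6}\,,
$$
which exists for all $t\geq0$. The last section of the arXiv version of \cite{BV} has $1-6t$ in place of $1+6t$. The sign can be checked independently. If $\rho=0$, wedging \eqref{W} with $\omega$ and integrating gives $\frac d{dt}{\rm Vol}(M)=\|\ddb\omega\|^2_{L^2}$, so $g_1g_2g_3$ must increase.}
\end{rem}

\end{document}
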